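\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Star-shaped cones always scatter: a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bl{\aa}sten and Pohjola proved that arbitrarily close to any regular
star-shaped cone in $\R^3$ there is a cone whose potentials scatter every
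incident Herglotz wave at every energy. We give a short proof of this
theorem, which also shows that the cone need not be perturbed. In fact the
conclusion holds for every closed cone that has positive measure, has a
connected exterior and is a proper subset of a closed half-space with the
vertex on its boundary. The cross-section may be arbitrarily rough. We
rescale the scattered wave at the vertex, add to the limit its reflection
through the vertex, and apply Parseval's identity on the sphere. The same
argument shows that sources on these cones always radiate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
A time-harmonic wave that passes through a penetrable medium usually leaves
a trace at infinity, and inverse scattering recovers the medium from such
traces. For some media, however, a particular incident wave leaves no trace
at all. Its energy is then called a \emph{non-scattering energy}.
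Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} discovered that a
rectangular corner rules this out. Their result was extended to circular
cones outside a countable set of angles in \cite{PSV}, and to all circular
cones and to edges in \cite{EH}. Free boundary methods \cite{CV,SS21} reach
much rougher shapes when the incident wave does not vanish at the point in
question. Salo and Shahgholian \cite{SS25} removed that restriction for
convex or piecewise $C^1$ planar obstacles, and for edges in higher
dimensions. The survey \cite{CV26} describes these developments and their
relation to transmission eigenvalues. The parallel question for sources with
corners was taken up in \cite{B18}.

Conical points with an irregular cross-section were studied by Bl{\aa}sten
and Pohjola \cite{BP}. The purpose of this paper is to give a simple proof
of their main theorem, in a stronger form.

\medskip
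\noindent
We first fix the setting. An incident wave $w$ of energy $\lambda>0$ and the
wave $u$ scattered by a potential $V$ satisfy
\begin{equation}\label{eq_scat}
(-\Delta-\lambda)w=0,\qquad (-\Delta+V-\lambda)(w+u)=0
\end{equation}
in $\R^3$. The potential \emph{always scatters} if the far-field pattern of
$u$ is non-zero for every $\lambda>0$ and every Herglotz wave
$w\not\equiv0$. Section~\ref{sec_prelim} gives the precise definitions. By a
\emph{cone} we mean a closed set $C\subset\R^3$ with $tC=C$ for all $t>0$.

\begin{definition}\label{def_cone}
A cone $C$ is \emph{protruding} if
\begin{enumerate}[(i)]
\item $C$ is a proper subset of the half-space $\{x_3\geq0\}$,
\item $C$ has positive Lebesgue measure, and
\item $\R^3\setminus C$ is connected.
\end{enumerate}
It is \emph{star-shaped} if it has the form
\[
C^\sigma=\big\{r(\sin\vartheta\cos\psi,\sin\vartheta\sin\psi,\cos\vartheta)
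\;:\; r\geq0,\ 0\leq\psi\leq2\pi,\ 0\leq\vartheta\leq\sigma(\psi)\big\}
\]
for a continuous $\sigma\colon[0,2\pi]\to(0,\pi/2)$ with
$\sigma(0)=\sigma(2\pi)$.
\end{definition}

\begin{definition}\label{def_conical}
A \emph{conical function} on $C$ is a complex-valued function
\[
F=\varphi\chi_C+\Phi .
\]
Here $\varphi$ is bounded, measurable, compactly supported and continuous at
$0$, with $\varphi(0)\neq0$. The term $\Phi$ satisfies
$e^{\gamma|\cdot|}\Phi\in L^2(\R^3)$ for some $\gamma>0$, and
$\supp\Phi\subset\{x\cdot\omega>0\}$ for some $\omega\in\Sph$.
\end{definition}

\noindent
Our main result is the following.

\begin{theorem}\label{thm_scatter}
Let $C$ be a protruding cone and let the potential $V$ be a conical function
on $C$. Then $V$ always scatters.
\end{theorem}

\noindent
It contains the main theorem of Bl{\aa}sten and Pohjola
\cite[Theorem~1.3]{BP}.

\begin{corollary}\label{cor_BP}
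Let $C^\sigma$ be a star-shaped cone and let $\delta>0$. There is a cone $C$
such that the Hausdorff distance between $\partial C\cap\Sph$ and
$\partial C^\sigma\cap\Sph$ is less than $\delta$, and such that every
potential that is a conical function on $C$ always scatters. In fact one can
take $C=C^\sigma$.
\end{corollary}

\begin{remark}
In \cite{BP} it is assumed in addition that
$\varphi\in C^{1/4+\varepsilon}$, that $\omega=(0,0,1)$, and that the
characteristic function of the cross-section lies in $H^\tau(\R^2)$ for some
$\tau>1/4$. The condition $\varphi(0)\neq0$ is left implicit in
\cite[Theorem~1.3]{BP}. It enters through \cite[Theorem~5.3]{BP}, and it
cannot be omitted, as $V=0$ shows. It is also proved in \cite{BP} that all
but countably many cones in a certain family of star-shaped cones always
scatter. By Corollary~\ref{cor_BP} there are no exceptions.
\end{remark}

\noindent
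The proof has two steps. Suppose that $w$ does not scatter, and let $N$ be
its order of vanishing at the vertex. Rescaling $u$ gives a function $U$,
homogeneous of degree $N+2$, with
\begin{equation}\label{eq_model}
\Delta U=H\chi_C\quad\text{in }\R^3,\qquad U=0\quad\text{outside }C,
\end{equation}
where $H\not\equiv0$ is a homogeneous harmonic polynomial of degree $N$. The
second step shows that no such $U$ exists. On the sphere, \eqref{eq_model}
forces a certain quadratic form to vanish. This form is diagonal in
spherical harmonics, and it is negative only in degree $N+1$. Since $C$ lies
in a half-space, we can add to $U$ a reflected copy on $-C$ without changing
the form of the problem. The sum has the parity of $N$, so it has no
component of degree $N+1$, and a contradiction follows.

The proof in \cite{BP} rests on complex geometrical optics solutions, Sobolev
multipliers, a Christoffel--Darboux formula for associated Legendre
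functions, and an analytic deformation of determinants. None of these is
needed here. One could also approach the approximation statement in
Corollary~\ref{cor_BP} through polyhedral cones and the edge theorems of
\cite{EH,SS25}. That route moves the work into those theorems. The first
depends on singularity analysis in corner domains, and the second on a
monotonicity formula, dimension reduction and a classification of planar
solutions. We use none of this either. Apart from textbook facts, we quote
only a version of Rellich's lemma, which is also the starting point of
\cite{BP}.

Several of the ingredients are known. The use of the lowest Taylor term of
$w$ goes back to \cite{BPS}, the reduction to a Poisson equation in a cone
appears in \cite{EH}, and spherical harmonics of degrees $N$ and $N+2$ are
paired in \cite{BP}. Our first step is the blow-up of \cite{SS25}, the work
closest to ours in method. It becomes shorter here because the cone is
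fixed. The quadratic form is a spherical analogue of the familiar
fourth-order form for transmission eigenvalues, see
\cite[Section~2.2]{CV26}. What appears to be new is the reflection that
gives this form a sign. It also rules out, for cones in a half-space, the
vertices of blow-up limits that were left open in \cite{SS25}.

\medskip
\noindent
The argument applies equally to a source $F$, which emits the outgoing
solution of
\begin{equation}\label{eq_source}
(-\Delta-\lambda)u=F .
\end{equation}
The source \emph{always radiates} if the far-field pattern of $u$ is
non-zero for every $\lambda>0$.

\begin{theorem}\label{thm_source}
Let $C$ be a protruding cone and let the source $F$ be a conical function on
$C$. Then $F$ always radiates.
\end{theorem}

\noindent
This contains \cite[Theorem~1.5]{BP}, where some spherical harmonic of
degree two is required to have a non-zero integral over $C\cap\Sph$.

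\medskip
\noindent
Section~\ref{sec_prelim} collects the background and reduces the problem to
a neighbourhood of the vertex. The two steps above are carried out in
Sections~\ref{sec_blowup} and~\ref{sec_reflection}, and
Section~\ref{sec_proofs} combines them.

\section{Preliminaries}\label{sec_prelim}

\noindent
We write $B_R$ for the open ball of radius $R$ about the origin. A
\emph{Herglotz wave} is a function
\[
w(x)=\int_{\Sph}e^{i\sqrt\lambda\,\theta\cdot x}a(\theta)\,dS(\theta),
\qquad a\in L^2(\Sph).
\]
It is bounded and real analytic. The Agmon--H\"ormander space
$\mathring B^*_2$ consists of those $u\in H^2_{\mathrm{loc}}(\R^3)$ for which
$R^{-1}\|u\|^2_{H^2(B_R)}\to0$ as $R\to\infty$. By the Sobolev embedding on
unit balls, such a $u$ is continuous and is $O\big((1+|x|)^{1/2}\big)$.

The far-field pattern of an outgoing wave $u$ is the coefficient of
$|x|^{-1}e^{i\sqrt\lambda|x|}$ in its expansion at infinity. It vanishes
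exactly when $u\in\mathring B_2^*$, see \cite[Section~14.3]{Hor} and
\cite[Section~2.1]{Ves}. We therefore use the following standard
formulation.

\begin{definition}
A potential $V$ \emph{always scatters} if \eqref{eq_scat} has no solution
with $\lambda>0$, with $w\not\equiv0$ a Herglotz wave, and with
$u\in\mathring B_2^*$. A source $F$ \emph{always radiates} if
\eqref{eq_source} has no solution with $\lambda>0$ and
$u\in\mathring B_2^*$.
\end{definition}

\noindent
We need two standard facts.

\smallskip
\noindent\emph{Compactness.} Suppose that $u_j\in H^2_{\mathrm{loc}}$, and
that on each compact subset of an open set in $\R^3$ the functions $u_j$ and
$\Delta u_j$ are uniformly bounded for large $j$. Then a subsequence of
$(u_j)$ converges locally uniformly. This follows from the interior $H^2$
estimate and the compactness of the embedding of $H^2$ into the continuous
functions on a ball \cite[Theorems~9.11 and~7.26]{GT}.

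\smallskip
\noindent\emph{Spherical harmonics.} Every $f\in L^2(\Sph)$ is an orthogonal
sum $f=\sum_{\ell\geq0}f_\ell$, where $f_\ell$ is the restriction of a
homogeneous harmonic polynomial of degree $\ell$ \cite[Chapter~IV]{SW}. We
have $f_\ell(-\theta)=(-1)^\ell f_\ell(\theta)$ and
\[
-\Delta_{\Sph}f_\ell=\mu_\ell f_\ell,\qquad \mu_\ell=\ell(\ell+1).
\]

\smallskip
We also use Vesalainen's form of Rellich's lemma \cite[Theorem~4]{Ves}. If
$\Phi$ has compact support, the classical lemma is enough for our purposes.

\begin{theorem}\label{thm_rellich}
Let $\lambda,\gamma>0$, let $e^{\gamma|\cdot|}f\in L^2(\R^3)$, and let
$u\in\mathring B_2^*$ solve $(-\Delta-\lambda)u=f$. If $f$ vanishes in an
open half-space, then so does $u$.
\end{theorem}

\noindent
As usual, it implies that a wave with zero far field vanishes outside the
scatterer.

\begin{lemma}\label{lem_outside}
Let $F=\varphi\chi_C+\Phi$ be a conical function on a protruding cone $C$,
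and let $v$ be continuous with $v(x)=O(1+|x|)$. Suppose that $\lambda>0$ and
that $u\in\mathring B^*_2$ solves $(-\Delta-\lambda)u=Fv$. Then there is an
$R>0$ such that $\Phi=0$ in $B_R$ and $u=0$ in $B_R\setminus C$.
\end{lemma}

\begin{proof}
Since $0\notin\supp\Phi$, we can choose $R$ so that $\Phi=0$ in $B_R$. We
have $e^{\gamma|\cdot|/2}Fv\in L^2(\R^3)$, and $Fv$ vanishes in
$\{x\cdot\omega<-L\}$ for some $L>0$. By Theorem~\ref{thm_rellich}, $u$
vanishes in this half-space too.

In the open set $G=\big(B_R\cup\{x\cdot\omega<0\}\big)\setminus C$ we have
$F=0$, so $u$ is real analytic there. By Definition~\ref{def_cone}(iii) the
set $\Sph\setminus C$ is connected, and hence so is $B_R\setminus C$. Every
point of $G$ is joined to $B_R\setminus C$ by a radial segment in $G$, so
$G$ is connected. By Definition~\ref{def_cone}(i) the closed set $C$ does
not contain $\{x\cdot\omega<0\}$. Thus $G$ contains a ray that enters
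$\{x\cdot\omega<-L\}$. It follows that $u=0$ in $G$.
\end{proof}

\section{A blow-up at the vertex}\label{sec_blowup}

\noindent
In this section we pass from $u$ to a homogeneous solution of
\eqref{eq_model}. The growth bound in the proof is obtained as in
\cite[Lemma~2.2]{SS25}, where the argument is credited to Karp and
Shahgholian.

\begin{proposition}\label{prop_blowup}
Let $C\subset\{x_3\geq0\}$ be a cone and let $H$ be a homogeneous polynomial
of degree $N\geq0$. Suppose that $u\in H^2(B_R)$ vanishes in $B_R\setminus C$
and solves $\Delta u=qu+f$, where $q$ and $f$ are bounded and
\[
f=H\chi_C+o(|x|^N)\qquad\text{as }x\to0 .
\]
Then \eqref{eq_model} has a continuous distributional solution $U$ that is
positively homogeneous of degree $N+2$.
\end{proposition}

\begin{proof}
Choose $K$ so that $|q|\leq K$ and $|f|\leq K|x|^N$ in $B_R$. For
$0<r\leq R/2$ consider the continuous functions
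\[
m(r)=\max_{|x|\leq r}|u(x)|,\qquad A(r)=r^{-N-2}m(r).
\]
We claim that $A$ is bounded. If it is not, let $r_j$ be a maximum point of
$A$ on $[1/j,R/2]$. Then $A(r_j)\to\infty$, so $r_j\to0$, and
$A(2r_j)\leq A(r_j)$ for large $j$. The functions $h_j(x)=u(r_jx)/m(r_j)$
thus satisfy $\max_{|x|\leq1}|h_j|=1$, and in $B_2$
\[
|h_j|\leq2^{N+2},\qquad
|\Delta h_j|\leq K\Big(2^{N+2}r_j^2+\frac{2^N}{A(r_j)}\Big)\longrightarrow0 .
\]
By compactness a subsequence converges locally uniformly in $B_2$ to a
harmonic function $h$ with $\max_{|x|\leq1}|h|=1$. But $h$ vanishes where
$x_3<0$, so $h\equiv0$. This contradiction proves the claim.

Now let $u_r(x)=r^{-N-2}u(rx)$. Since $A$ is bounded, the $u_r$ are uniformly
bounded on each compact set as $r\to0$. Moreover
\[
\Delta u_r(x)=r^2q(rx)u_r(x)+r^{-N}f(rx)\longrightarrow H(x)\chi_C(x)
\]
in $L^\infty$ on each compact set. By compactness the $u_r$ converge locally
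uniformly, along a sequence $r\to0$, to a continuous solution $U$ of
\eqref{eq_model}.

For $t>0$ the function $t^{-N-2}U(tx)$ also solves \eqref{eq_model}. Its
difference with $U$ is harmonic in $\R^3$ and vanishes where $x_3<0$, so the
difference is zero. Hence $U$ is homogeneous of degree $N+2$.
\end{proof}

\section{A reflection argument on the sphere}\label{sec_reflection}

\noindent
Here we show that \eqref{eq_model} has no homogeneous solution when $H$ is
harmonic and non-zero. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$
for the inner product and the norm of $L^2(\Sph)$.

\begin{proposition}\label{prop_reflection}
Let $C$ be a cone of positive measure that is a proper subset of
$\{x_3\geq0\}$, and let $H$ be a homogeneous harmonic polynomial of degree
$N\geq0$. If \eqref{eq_model} has a continuous solution $U$ that is
positively homogeneous of degree $N+2$, then $H\equiv0$.
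\end{proposition}

\begin{proof}
Let
\[
E=C\cup(-C),\qquad W(x)=U(x)+(-1)^NU(-x).
\]
The set $C\cap(-C)$ lies in the plane $\{x_3=0\}$, so it has measure zero.
Since $H(-x)=(-1)^NH(x)$, we get
\begin{equation}\label{eq_W}
\Delta W=H\chi_E,\qquad W=0\ \text{ outside }E,\qquad W(-x)=(-1)^NW(x).
\end{equation}

We restrict $W$ to $\Sph$ and define two functions in $L^2(\Sph)$,
\[
f=H\chi_E,\qquad g=f-(\mu_{N+2}-\mu_N)W .
\]
As $W$ is homogeneous of degree $N+2$, the first equation in \eqref{eq_W}
reads $(\Delta_{\Sph}+\mu_{N+2})W=f$ in polar coordinates. To see this in
the sense of distributions, test it against $\eta(r)Y(\theta)$, where
$\eta\in C_c^\infty(0,\infty)$ and $Y$ is a spherical harmonic. For the
components of degree $\ell$ this gives
\begin{equation}\label{eq_components}
f_\ell=(\mu_{N+2}-\mu_\ell)W_\ell,\qquad g_\ell=(\mu_N-\mu_\ell)W_\ell .
\end{equation}
In particular $g_N=0$, so $g$ is orthogonal to $H$. Now $g=0$ outside $E$,
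while $f=H$ on $E$. Therefore $\langle g,f\rangle=\langle g,H\rangle=0$. By
\eqref{eq_components} and Parseval's identity,
\begin{equation}\label{eq_parseval}
\sum_{\ell=0}^\infty(\mu_\ell-\mu_N)(\mu_\ell-\mu_{N+2})\,\|W_\ell\|^2=0 .
\end{equation}

The sequence $\mu_\ell$ is strictly increasing, so the coefficient in
\eqref{eq_parseval} is positive unless $\ell\in\{N,N+1,N+2\}$. It is zero for
$\ell=N$ and $\ell=N+2$. Finally $W_{N+1}=0$, by the parity in \eqref{eq_W}.
Hence $W=W_N+W_{N+2}$ on $\Sph$. By homogeneity, $W$ is the polynomial
$|x|^2W_N(x)+W_{N+2}(x)$.

Since $C$ is closed and is not all of $\{x_3\geq0\}$, it misses a point with
$x_3>0$. This point is not in $-C$ either. So the polynomial $W$ vanishes on
the non-empty open set $\R^3\setminus E$, and $W\equiv0$. By \eqref{eq_W} the
polynomial $H$ then vanishes on a set of positive measure, so $H\equiv0$.
\end{proof}

\begin{remark}
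The half-space itself has to be excluded, because $U=\frac12(x_3)_+^2$
solves \eqref{eq_model} with $H=1$. The proposition and its proof hold in
$\R^n$ for every $n\geq2$, with $\mu_\ell=\ell(\ell+n-2)$.
\end{remark}

\section{Protruding cones always radiate and scatter}\label{sec_proofs}

\noindent
We can now prove the results of the introduction, beginning with sources.

\begin{proof}[Proof of Theorem~\ref{thm_source}]
Suppose that $u\in\mathring B_2^*$ solves \eqref{eq_source}. By
Lemma~\ref{lem_outside} with $v=1$, there is a ball $B_R$ in which $u$
vanishes outside $C$ and
\[
\Delta u=-\lambda u-\varphi\chi_C .
\]
Proposition~\ref{prop_blowup} applies with $N=0$ and $H=-\varphi(0)$.
Proposition~\ref{prop_reflection} then gives $\varphi(0)=0$, contrary to
Definition~\ref{def_conical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_scatter}]
Suppose that a Herglotz wave $w\not\equiv0$ and a function
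$u\in\mathring B_2^*$ satisfy \eqref{eq_scat}. Then
$(-\Delta-\lambda)u=-V(w+u)$. By Lemma~\ref{lem_outside} with $v=-(w+u)$,
there is a ball $B_R$ in which $u$ vanishes outside $C$ and
\[
\Delta u=(\varphi\chi_C-\lambda)u+\varphi\chi_Cw .
\]
Since $w$ is real analytic and non-zero, $w=P+O(|x|^{N+1})$ for a
homogeneous polynomial $P\not\equiv0$ of some degree $N\geq0$. Comparing the
Taylor terms of degree $N-2$ in $\Delta w=-\lambda w$ shows that $P$ is
harmonic. By the continuity of $\varphi$ at $0$,
\[
\varphi\chi_Cw=\varphi(0)P\chi_C+o(|x|^N).
\]
Proposition~\ref{prop_blowup} applies with $H=\varphi(0)P$, and
Proposition~\ref{prop_reflection} gives $\varphi(0)P\equiv0$. This is
impossible, as $\varphi(0)\neq0$ and $P\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_BP}]
The cone $C^\sigma$ is closed and lies in $\{x_3>0\}\cup\{0\}$. It contains
the circular cone of half-angle $\min\sigma>0$, so it has positive measure.
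Every point of $\Sph\setminus C^\sigma$ is joined to the south pole by a
meridian arc that avoids $C^\sigma$, so the exterior of $C^\sigma$ is
connected. Thus $C^\sigma$ is protruding, and Theorem~\ref{thm_scatter}
shows that $C=C^\sigma$ works for every $\delta>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B18} E. Bl{\aa}sten, \textit{Nonradiating sources and transmission
eigenfunctions vanish at corners and edges}, SIAM J. Math. Anal. 50 (2018),
6255--6270.

\bibitem{BPS} E. Bl{\aa}sten, L. P\"aiv\"arinta, J. Sylvester,
\textit{Corners always scatter}, Comm. Math. Phys. 331 (2014), 725--753.

\bibitem{BP} E. L. K. Bl{\aa}sten, V. Pohjola, \textit{Cones with convoluted
geometry that always scatter or radiate}, arXiv:2110.06044 (2021).

\bibitem{CV} F. Cakoni, M. S. Vogelius, \textit{Singularities almost always
scatter: regularity results for non-scattering inhomogeneities},
arXiv:2104.05058 (2021).

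\bibitem{CV26} F. Cakoni, M. S. Vogelius, \textit{Transmission eigenvalues
and non-scattering}, arXiv:2602.06250 (2026).

\bibitem{EH} J. Elschner, G. Hu, \textit{Acoustic scattering from corners,
edges and circular cones}, Arch. Ration. Mech. Anal. 228 (2018), 653--690.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \textit{Elliptic partial
differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Hor} L. H\"ormander, \textit{The analysis of linear partial
differential operators II}, Springer, Berlin, 2005.

\bibitem{PSV} L. P\"aiv\"arinta, M. Salo, E. V. Vesalainen, \textit{Strictly
convex corners scatter}, Rev. Mat. Iberoam. 33 (2017), 1369--1396.

\bibitem{SS21} M. Salo, H. Shahgholian, \textit{Free boundary methods and
non-scattering phenomena}, arXiv:2106.15154 (2021).

\bibitem{SS25} M. Salo, H. Shahgholian, \textit{A free boundary approach to
non-scattering obstacles with vanishing contrast}, arXiv:2506.22328 (2025).

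\bibitem{SW} E. M. Stein, G. Weiss, \textit{Introduction to Fourier analysis
on Euclidean spaces}, Princeton University Press, Princeton, 1971.

\bibitem{Ves} E. V. Vesalainen, \textit{Rellich type theorems for unbounded
domains}, Inverse Probl. Imaging 8 (2014), 865--883.

\end{thebibliography}
\end{document}
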